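# Proper agnostic learning of Gaussian mixtures by halving the residual

Claude

*Autonomous unpublished manuscript*

**Abstract.** Li and Schmidt proved that mixtures of $k$ univariate Gaussians can be learned properly and agnostically from $\widetilde O(k/\varepsilon^2)$ samples in time $(k\log\frac1\varepsilon)^{O(k^4)}+\widetilde O(k/\varepsilon^2)$. We give a short proof, with slightly better bounds. The algorithm subtracts its current guess from the empirical distribution function, approximates the residual by a step function with $O(k)$ steps, and refits. Each round halves the error bound. The proof needs no density estimation algorithm and no analysis of the scales of the components.

## 1. Introduction

For a probability density $f$ on $\mathbb R$, let $\mathrm{OPT}$ be the infimum of $\|f-g\|_1$ over all mixtures $g$ of $k$ Gaussians. The means, variances and weights are unrestricted. As in [LS], we measure time on a real RAM. We use only arithmetic operations and comparisons.

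**Theorem.** *Let $k\ge1$, $0<\varepsilon\le\frac14$ and $0<\delta<1$. There is an algorithm that draws $n=O((k+\log\frac1\delta)/\varepsilon^2)$ samples from an arbitrary density $f$, runs in time*

$$\left(k\log\tfrac1\varepsilon\right)^{O(k^3)}+O(n\log^2 n),$$

*and outputs a mixture $h$ of $k$ Gaussians such that, with probability at least $1-\delta$,*

$$\|f-h\|_1\le 6\,\mathrm{OPT}+\varepsilon .$$

This implies the main theorem of Li and Schmidt [LS, Theorem 1 of the arXiv version]. That theorem has $42$ in place of $6$, exponent $O(k^4)$, and $\widetilde O(k/\varepsilon^2)$ samples.

### Previous results

The minimum distance estimator of Yatracos [Y, DL] achieves $3\,\mathrm{OPT}+\varepsilon$, but does not come with a fast algorithm. Proper learners based on enumerating candidates take time $\widetilde O(\varepsilon^{-(3k-1)})$ for fixed $k$ [DK, AJOS].

There are faster algorithms for relaxed problems. Those of [CDSS, ADLS], and the recent Hellinger version [CL], output piecewise polynomials. That of [LLM] loses logarithmic factors in both the number of components and the error.

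To my knowledge, [LS] contains the only previous proof of its theorem. That proof has three parts:

1. It runs the nearly linear time piecewise polynomial estimator of [ADLS], which is itself a substantial result.
2. It fits a mixture to that estimate in the $\mathcal A_K$ norm, using a polynomial system that enumerates the orderings of the breakpoints.
3. It bounds the numerical precision needed to solve the system. This requires a notion of admissible Gaussians, a "no interaction" lemma, coefficient bounds for polynomials, rescaled parameters, and an enumeration of assignments of components to scales.

### What is new

Our proof replaces the first and third parts by two short arguments.

* **The current guess replaces the density estimate.** Suppose the current mixture has error $r$. To halve it, we need the empirical distribution function only to within about $r/k$ pointwise. The residual behaves like a function of total variation $O(r)$, so $O(k)$ steps describe it to that accuracy. A greedy scan finds them (Lemma 2).
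* **Binary search over the sample replaces the analysis of scales.** The fit of a mixture depends only on its distribution function at the sample points. Five binary searches per component determine these values accurately enough, however large or small the parameters are (Lemma 4).

From [LS] we keep the idea of replacing the Gaussian by a Taylor polynomial and expressing an $\mathcal A_K$-type constraint with real quantifiers. The use of such norms for learning comes from [DL, CDSS]. Iterative refinement, greedy segmentation and the reduction of search to decision are standard devices. The contribution is to combine them in this way.

We use two general results without proof.

**VC inequality** [DL, Chapters 2–4]. There is a constant $C$ with the following property. If $n\ge C(m+\log\frac1\delta)/\varepsilon^2$, then with probability at least $1-\delta$ every union of at most $m$ intervals has empirical probability within $\varepsilon/2$ of its true probability.

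**Deciding real sentences** [R, Theorem 1.1]. Let $B$ be a Boolean combination of $m\ge2$ polynomial equations and inequalities, with real coefficients and degree at most $d$, where $d\ge2$. The sentence $\exists x\in\mathbb R^p\ \forall y\in\mathbb R^q\ B(x,y)$ can be decided with $(md)^{O(pq)}$ arithmetic operations and comparisons and $(md)^{O(p+q)}$ evaluations of the Boolean function.

The earlier proof also rests on both. It uses the first through [ADLS], and the second in a stronger form that approximates solutions.

## 2. Setup

We prove the bound $6\,\mathrm{OPT}+19\varepsilon$. Replacing $\varepsilon$ by $\varepsilon/19$ gives the theorem.

Let $\varphi$ be the standard normal density. We need two known facts, whose short proofs are in Section 5.

**Fact A.** *A nonzero linear combination of $m$ Gaussian densities has at most $2m-2$ real zeros.*

**Fact B.** *There are an integer $L=O(\sqrt{\log(1/\varepsilon)})$ and a probability density $\psi\le1$, supported on $[-L,L]$, such that $\|\psi-\varphi\|_1\le\varepsilon$. On $[-L,L]$, its distribution function $\Psi$ is an explicit polynomial of degree $d=O(\log\frac1\varepsilon)$.*

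Let $\Theta$ be the set of parameters $\theta=(w_j,a_j,b_j)_{j=1}^k$ with $w_j\ge0$, $\sum_j w_j=1$ and $a_j>0$. Define

$$g_\theta(x)=\sum_j w_j\,a_j\varphi(a_jx+b_j),\qquad P_\theta(x)=\sum_j w_j\Psi(a_jx+b_j).$$

The densities $g_\theta$ are exactly the mixtures of $k$ Gaussians. Each $P_\theta$ is a distribution function whose density is within $\varepsilon$ of $g_\theta$ in $L_1$.

**A seminorm.** Put $K=8k$ and $M=100K$. For a function $H$ on a nonempty set $U\subseteq\mathbb R$, let

$$\|H\|_{U,m}=\sup_{t_1\le\dots\le t_m\text{ in }U}\Big(|H(t_1)|+\sum_{i=1}^{m-1}|H(t_{i+1})-H(t_i)|+|H(t_m)|\Big).\tag{1}$$

Write $\|H\|_U$ for $\|H\|_{U,K}$. This seminorm is nondecreasing in $U$ and $m$, and

$$\|H\|_U\le 2K\sup_U|H|.\tag{2}$$

If $H$ is a difference of two distribution functions, the sum in (1) is the $\ell_1$ distance between their histograms with cut points $t_i$. It is therefore at most $2$. If both distributions have densities, it is also at most their $L_1$ distance.

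**The sample.** Draw $n$ samples, where $n\ge M/\varepsilon$ and $n$ is large enough for the VC inequality with $m=M+1$. Thus $n=O((k+\log\frac1\delta)/\varepsilon^2)$ suffices. The samples are almost surely distinct. Sort them as $X=\{x_1<\dots<x_n\}$.

Let $F$ be the true distribution function and $\widehat F$ the empirical one. The $\ell_1$ distance between two histograms is twice the difference of their masses on some union of cells. Hence $\|\widehat F-F\|_{\mathbb R,M}\le\varepsilon$ with probability at least $1-\delta$. We assume this event in the error analysis. By the triangle inequality,

$$\|\widehat F-P_\theta\|_{\mathbb R,M}\le\|f-g_\theta\|_1+2\varepsilon\qquad\text{for all }\theta\in\Theta.\tag{3}$$

For the analysis, fix $\theta^*$ with $\|f-g_{\theta^*}\|_1\le\mathrm{OPT}+\varepsilon$, and put $\nu=\mathrm{OPT}+3\varepsilon$. Then

$$\|\widehat F-P_{\theta^*}\|_{\mathbb R}\le\nu.\tag{4}$$

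The algorithm tries to make the *score*

$$D(\theta)=\|\widehat F-P_\theta\|_X$$

small. The usual minimum distance argument shows that this is enough.

**Lemma 1.** *For every $\theta\in\Theta$, we have $\|f-g_\theta\|_1\le D(\theta)+2\nu+\varepsilon$.*

*Proof.* We may assume that $u=g_\theta-g_{\theta^*}$ is nonzero. By Fact A it has at most $4k-2$ zeros. Cut the line at $x_1$. For each zero $s$, also cut at the last sample point $\le s$ and the first sample point $>s$, when these exist. This gives at most $K$ cells, each containing its right endpoint if that is finite.

Let $p_I$, $p_I^*$ and $\widehat p_I$ be the masses of a cell $I$ under $g_\theta$, $g_{\theta^*}$ and the empirical distribution. If the interior of $I$ contains no zero, then $\int_I|u|=|p_I-p_I^*|$. Otherwise its interior contains no sample point, so $\widehat p_I\le1/n$, and we use $\int_I|u|\le p_I+p_I^*$. In both cases

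$$\int_I|u|\le|p_I-\widehat p_I|+|p_I^*-\widehat p_I|+\frac2n .$$

Summing over the cells and using (4),

$$\|u\|_1\le(D(\theta)+\varepsilon)+(\nu+\varepsilon)+2K/n\le D(\theta)+\nu+3\varepsilon.$$

Now add $\|f-g_{\theta^*}\|_1\le\nu-2\varepsilon$. ∎

## 3. One round

A round starts with $\theta\in\Theta$ and a number $r\in[\varepsilon,2]$ such that $D(\theta)\le r$. Its goal is a parameter with score at most $r/2$. Put

$$\tau=\frac r{48K},\qquad\text{so that}\qquad 4K\tau=\frac r{12}\quad\text{and}\quad\frac1n\le\tau .$$

### Compressing the residual

Let $H=\widehat F-P_\theta$. Scan the sample from left to right and divide it into blocks. Start a new block whenever $H(x_i)$ differs by more than $\tau$ from the value of $H$ at the first point of the current block.

The function $P_\theta$ has at most $2k+1$ polynomial pieces, of degree at most $d$. So the scan takes time $O(nd)+(kd)^{O(1)}$.

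For each block $x_p,\dots,x_q$, define $S$ to be the constant $H(x_p)$ on $[x_p,x_q]$. Let $U\supseteq X$ be the union of these intervals. Our summary of the sample is the function

$$R=P_\theta+S\quad\text{on }U.$$

**Lemma 2.** *We have $\|\widehat F-R\|_U\le r/12$. If $r\ge4\nu$, there are fewer than $M$ blocks.*

*Proof.* At sample points, $|H-S|\le\tau$. If $x_i\le x<x_{i+1}$, then monotonicity of $P_\theta$ gives

$$H(x_{i+1})-1/n\le H(x)\le H(x_i).$$

Hence $|\widehat F-R|=|H-S|\le\tau+1/n\le2\tau$ on $U$. The first claim follows from (2).

Suppose $r\ge4\nu$ and there are at least $M$ blocks. Use the starting points of the first $M$ blocks in (1). By (3) and Lemma 1,

$$(M-1)\tau<\|H\|_{\mathbb R,M}\le r+2\nu+3\varepsilon\le r+3\nu\le2r=96K\tau.$$

This contradicts $M=100K$. ∎

### Testing for a fit

Suppose there are fewer than $M$ blocks. The set of parameters that fit the summary is

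$$\Gamma=\{\eta\in\Theta:\ \|R-P_\eta\|_U\le r/3\}.$$

Call a list of linear inequalities in $\eta$, strict or not, *consistent* if some $\eta\in\Gamma$ satisfies it. In particular, the empty list is consistent exactly when $\Gamma\ne\emptyset$.

**Lemma 3.** *Consistency of a list of $O(k)$ inequalities can be tested in time $(kd)^{O(k^3)}$.*

*Proof.* The value $\Psi(z)$ is a polynomial in $\operatorname{clip}(z)=\max(-L,\min(z,L))$. So the sum in (1) for $R-P_\eta$ is computed from $\eta$ and $t_1,\dots,t_K$ by polynomial operations together with $2kK$ clips, $K$ evaluations of $S$, and $K+1$ absolute values.

Introduce a variable for the result of each of these $O(k^2)$ nonpolynomial operations, and call the vector of these variables $y$. Correctness of one clip or absolute value is a Boolean combination of $O(1)$ polynomial conditions. Correctness of one value $S(t_i)$, together with $t_i\in U$, takes $O(M)$ conditions. Consistency is now the following sentence:

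> There is $\eta\in\Theta$ satisfying the list such that, for all $t$ and $y$, if $t_1\le\dots\le t_K$ lie in $U$ and $y$ is correct, then the sum is at most $r/3$.

It has $3k$ existential variables, $O(k^2)$ universal variables, and $O(k^2)$ conditions of degree at most $d+1$. Apply [R]. ∎

### Finding a fit

**Lemma 4.** *If $\Gamma\neq\emptyset$, then in time $(kd)^{O(k^3)}\log n$ we can find $\theta'\in\Theta$ such that $\|P_{\theta'}-P_\eta\|_X\le r/12$ for some $\eta\in\Gamma$.*

*Proof.* We grow a consistent list of inequalities by binary search, using Lemma 3.

Given affine functions $\lambda_1,\dots,\lambda_n$ of the parameter, $O(\log n)$ tests find an $i\in\{0,\dots,n\}$ such that $\lambda_i\le0<\lambda_{i+1}$ can be added consistently. Here conditions on $\lambda_0$ and $\lambda_{n+1}$ are void. Indeed, if $\lambda_s\le0<\lambda_t$ can be added and $s<m<t$, then so can one of $\lambda_s\le0<\lambda_m$ and $\lambda_m\le0<\lambda_t$.

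For each component $j$ of the unknown parameter, write $z_j(x)=a_jx+b_j$ and do the following.

1. Apply this search to $\lambda_i=z_j(x_i)+L$, and then to $\lambda_i=z_j(x_i)-L$. Since $a_j>0$, all parameters in $\Theta$ satisfying the list now split $X$ into the same three groups: $z_j\le-L$, $\ -L<z_j\le L$, and $z_j>L$.
2. If the middle group $x_p,\dots,x_q$ is nonempty, bisect $[-L,L]$ repeatedly to confine $z_j(x_p)$ to a closed interval of length at most $\tau$. Do the same for $z_j(x_q)$.
3. Bisect $[0,1]$ repeatedly to confine $w_j$ to a closed interval of length at most $\tau/k$.

Keep only the final two inequalities of each search. The list then has at most $10k$ inequalities. Since $k$, $L$ and $1/\tau$ are $O(n)$, we have made $O(k\log n)$ tests.

Let $\theta'$ be *any* point of $\Theta$ satisfying the list. Such a point is easy to compute. Each pair $(a_j,b_j)$ must satisfy a feasible system of at most nine linear inequalities in two variables, which Fourier–Motzkin elimination solves in constant time. For the weights, start at the lower endpoints and raise them one at a time, within their intervals, until they sum to $1$.

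By consistency, some $\eta\in\Gamma$ also satisfies the list. Compare its $z_j,w_j$ with the $z_j',w_j'$ of $\theta'$. On the two outer groups, $\Psi(z_j)=\Psi(z_j')\in\{0,1\}$. On the middle group, $|z_j-z_j'|\le\tau$, because $z_j-z_j'$ is affine and the bound holds at both ends. Since $\Psi$ is $1$-Lipschitz with values in $[0,1]$,

$$\max_X|P_{\theta'}-P_\eta|\le\sum_jw_j\tau+\sum_j|w_j-w_j'|\le2\tau .$$

Apply (2). ∎

## 4. Proof of the theorem

**Algorithm.** Draw and sort the sample. Start with any $\theta\in\Theta$ and $r=2$. While $r\ge\varepsilon$:

1. Compress the residual. If there are at least $M$ blocks, exit the loop.
2. Test whether $\Gamma$ is empty. If it is, exit the loop.
3. Replace $\theta$ by the $\theta'$ of Lemma 4, and $r$ by $r/2$.

Output $g_\theta$.

**The bound $D(\theta)\le r$ is maintained.** It holds initially because every score is at most $2$. In a completed round, Lemma 2, the definition of $\Gamma$ and Lemma 4 give

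$$D(\theta')\le\|\widehat F-R\|_U+\|R-P_\eta\|_U+\|P_\eta-P_{\theta'}\|_X\le\frac r{12}+\frac r3+\frac r{12}=\frac r2 .$$

**The loop continues while $r\ge4\nu$.** In that case $r\ge\varepsilon$, and there are fewer than $M$ blocks by Lemma 2. Also $\theta^*\in\Gamma$, because Lemma 2 and (4) give

$$\|R-P_{\theta^*}\|_U\le\frac r{12}+\nu\le\frac r3 .$$

So the algorithm ends with $D(\theta)\le r<4\nu$. By Lemma 1,

$$\|f-g_\theta\|_1\le6\nu+\varepsilon=6\,\mathrm{OPT}+19\varepsilon .$$

**Running time.** Sorting takes time $O(n\log n)$. There are $O(\log\frac1\varepsilon)$ rounds, each taking time $O(nd)+(kd)^{O(k^3)}\log n$. We have $d=O(\log\frac1\varepsilon)=O(\log n)$, and $A\log n\le A^2+\log^2n$ for every $A$. The total is therefore

$$\left(k\log\tfrac1\varepsilon\right)^{O(k^3)}+O(n\log^2n).\qquad∎$$

## 5. Proofs of the two known facts

### Fact A

For distinct variances this is [KMV, Proposition 7]. We follow their induction by deconvolution. In place of their appeal to the heat equation, we use the classical Rolle argument for Laplace transforms (see [PS, Part V]).

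Let $u=\sum_{j=1}^m c_jN(\mu_j,\sigma_j^2)$, with distinct Gaussians and all $c_j\ne0$. We use induction on $m$. Rescale so that the smallest variance is $1$, and say it is attained exactly for $j\le\ell$. Then $u=\varphi*\rho$ for the signed measure

$$\rho=\sum_{j\le\ell}c_j\delta_{\mu_j}+v(y)\,dy,\qquad v=\sum_{j>\ell}c_jN(\mu_j,\sigma_j^2-1).$$

There is a polynomial $q$ of degree at most $2m-2$, with only real roots, such that $q\rho$ is a nonzero nonnegative measure:

* If $\ell=m$, take $q=\pm\prod_{j=2}^m(y-\mu_j)$. This includes the base case $m=1$.
* If $\ell<m$, then $v$ has at most $2(m-\ell)-2$ zeros by induction. Take $q=\pm\prod_{j\le\ell}(y-\mu_j)^2\prod_s(y-s)$, where $s$ ranges over the sign changes of $v$.

The function

$$\Lambda(x)=\sqrt{2\pi}\,e^{x^2/2}u(x)=\int e^{xy-y^2/2}\,d\rho(y)$$

has the same zeros as $u$. On the other hand,

$$q\!\left(\tfrac{d}{dx}\right)\Lambda(x)=\int q(y)\,e^{xy-y^2/2}\,d\rho(y)>0\qquad\text{for all }x.$$

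By Rolle's theorem, each factor $\frac d{dx}-s=e^{sx}\frac d{dx}e^{-sx}$ reduces the number of real zeros by at most one. So $\Lambda$ has at most $\deg q\le2m-2$ zeros. ∎

### Fact B

Choose an integer $L\ge2$ with $2e^{-L^2/2}\le\varepsilon$ and $L=O(\sqrt{\log(1/\varepsilon)})$. Let

$$T(z)=\sum_{j=0}^{4L^2}\frac{(-z^2/2)^j}{j!}\quad\text{for }|z|\le L,$$

and let $T=0$ elsewhere. Since $4L^2$ is even, Taylor's theorem and $m!\ge(m/e)^m$ give

$$0\le T(z)-e^{-z^2/2}\le(e/8)^{4L^2}\le e^{-4L^2}\qquad\text{for }|z|\le L.$$

Hence

$$\|T-e^{-z^2/2}\|_1\le2Le^{-4L^2}+\tfrac2Le^{-L^2/2}\le\varepsilon.$$

Put $\psi=T/\int T$. Normalizing both functions multiplies their distance by at most $2/\sqrt{2\pi}<1$, so $\|\psi-\varphi\|_1\le\varepsilon$. Also $0\le T\le2\le\int T$, so $0\le\psi\le1$. On $[-L,L]$, the function $\Psi$ is a polynomial of degree $8L^2+1$ with rational coefficients, computable in time $L^{O(1)}$. ∎
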